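\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}

\begin{document}

\title{The maximal rank for Grassmannians of planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K$ be $\mathbb R$ or $\mathbb C$. We prove that every element of $\wedge^3\K^{n+1}$ is a sum of at most $\frac{n^2}{18}+\frac{5n}{54}+O(\sqrt n)$ decomposable tensors. Both coefficients are optimal. Thus the maximal rank with respect to the Grassmannian $Gr(2,n)$ exceeds the generic rank by $O(\sqrt n)$. Abo, Ottaviani and Peterson had obtained the leading term for a generic complex tensor. The proof uses no computer calculation.
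\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\mathbb P^N$ be a variety that spans $\mathbb P^N$. The {\it rank} of a point of $\mathbb P^N$ is the least number of points of $X$ whose span contains it. The secant variety $\sigma_s(X)$ is the closure of the set of points of rank at most $s$. The first $s$ with $\sigma_s(X)=\mathbb P^N$ is the rank of a generic point, but special points may have larger rank. For a rational normal curve the maximal rank is about twice the generic one.

We study the Grassmannian $Gr(2,n)$ of planes in $\mathbb P^n$, in its Pl\"ucker embedding. Here the rank of $\omega\in\wedge^3\K^{n+1}$ is the least number of tensors $x_1\wedge x_2\wedge x_3$, with $x_i\in\K^{n+1}$, that add up to $\omega$. We write $\underline R(2,n)$ for the generic rank over $\mathbb C$, and $R_\K(2,n)$ for the maximal rank over $\K=\mathbb R$ or $\mathbb C$. The cone over $Gr(2,n)$ has dimension $3n-5$, so
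\begin{equation}\label{lower}
R_\K(2,n)\ \ge\ \underline R(2,n)\ \ge\ \frac{1}{3n-5}\binom{n+1}{3}=\frac{n^2}{18}+\frac{5n}{54}+O(1).
\end{equation}

Abo, Ottaviani and Peterson \cite{AOP} proved that $\underline R(2,n)\sim\frac{n^2}{18}$, by showing
\begin{equation}\label{aop}
\underline R(2,n)\le\frac{n^2}{18}+\frac{7n}{27}+O(1).
\end{equation}
Our main result removes the hypothesis that the tensor is generic, allows real coefficients, and has the correct linear term.

\begin{theorem}\label{main}
There is a constant $c$ such that, for $\K=\mathbb R$ or $\mathbb C$ and all $n\ge2$, every element of $\wedge^3\K^{n+1}$ has rank at most $\frac{1}{3n-5}\binom{n+1}{3}+c\sqrt n$. Consequently
$$R_\K(2,n)=\frac{n^2}{18}+\frac{5n}{54}+O(\sqrt n).$$
\end{theorem}

The constant $c$ given by the proof is very large. The first steps of the argument already give an explicit bound with the right leading term.

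\begin{theorem}\label{explicit}
If $h=\lceil\frac{n+1}{6}\rceil$, then $R_\K(2,n)\le 2h(h+3)\le\frac{n^2}{18}+\frac{5n}{3}+8$.
\end{theorem}

In 1973 Busemann and Glassco \cite{BG} studied the maximal rank of skew-symmetric tensors under the name of maximal length, and Westwick \cite{W} determined it for complex trivectors in at most eight variables. Cassam-Chena\"\i\ \cite{CC} compares the lower bound \eqref{lower} with the classical upper bound, which he quotes as being of order $\frac{n^2}{12}$. Blekherman and Teitler \cite{BT} proved that a maximal rank is at most twice the generic rank, which gives $\frac{n^2}{9}+O(n)$ in our case. For homogeneous varieties their bound was lowered by one in \cite{BHMT}. Recently Buczy\'nski and Micha\l ek \cite{BM} showed, using regular decompositions of zero, that for $n\times n\times n$ tensors the ratio of the maximal to the generic rank tends to one. Theirs is the closest earlier result on maximal ranks that we know.

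As for the generic rank, the conjecture of Baur, Draisma and de Graaf \cite{BDG} predicts its exact value. Blomenhofer and Casarotti \cite{BC} bound it for all Grassmannians, but for planes their estimate is weaker than \eqref{aop}. We use none of these statements. It is natural to ask whether $R_\K(2,n)=\underline R(2,n)$ for all large $n$. We do not settle this: Theorem \ref{main} leaves a gap of $O(\sqrt n)$.

The proof starts from a criterion, given in Section 2, that plays the role of Terracini's lemma for a prescribed tensor. As in \cite{AOP}, whose method comes from \cite{BO}, we split the variables into blocks of six and place four points in each sum of two blocks. Section 3 computes what their tangent spaces span and proves Theorem \ref{explicit}. In Section 4 we let these points depend polynomially on the indices of the blocks. Their sum is then controlled by a bounded number of bivectors, and we come within $\frac n3+O(\sqrt n)$ of \eqref{lower}. In Section 5 we save the last $\frac n3$ terms by using the action of $GL(n+1)$.

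\section{Notation and definitions}

Throughout, $\K$ is $\mathbb R$ or $\mathbb C$ and $V$ is a $\K$-vector space of dimension $m=n+1$. All implied constants are absolute. For independent subspaces $M,N\subset V$ we identify $M\wedge N$ with $M\otimes N$, and similarly for three factors.

``General'' refers to a non-empty Zariski open subset of a vector space of parameters. If vectors depending polynomially on the parameters span a fixed space for one value of the parameters, then they do so for general values. Finitely many such conditions can be imposed at once, even if they are checked at different values.

A {\it frame} in $V$ is a linear map $X\colon\K^3\to V$, not necessarily injective. Its columns are $x_1,x_2,x_3$. We put $X^3=x_1\wedge x_2\wedge x_3$, and we write $X^2$ for the induced map $\wedge^2\K^3\to\wedge^2V$. A symmetric bilinear product $XY$ is defined by $(X+Y)^2=X^2+XY+Y^2$. The image of a map $\Theta$ is denoted by $\langle\Theta\rangle$. Thus $\langle XY\rangle$ is spanned by the three bivectors $x_a\wedge y_b-x_b\wedge y_a$. We also have
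\begin{equation}\label{cube}
(X+Y)^3=X^3+\psi(X,Y)+\psi(Y,X)+Y^3,
\end{equation}
where $\psi(X,Y)=x_2\wedge x_3\wedge y_1+x_3\wedge x_1\wedge y_2+x_1\wedge x_2\wedge y_3$.

For a finite list $Z$ of frames, of length $|Z|$, put
$$\mu(Z)=\sum_{X\in Z}X^3,\qquad K(Z)=\sum_{X\in Z}\langle X^2\rangle,\qquad E(Z)=K(Z)\wedge V.$$
The space $E(Z)$ is the image of the differential of $\mu$ at $Z$. For injective frames it is the span of tangent spaces that occurs in Terracini's lemma.

\begin{definition}
A list $Z$ is {\it admissible} if it can be cut into consecutive batches $Z_1,\dots,Z_r$ such that $\mu(Z_l)\in E(Z_1)+\dots+E(Z_{l-1})$ for every $l$. In particular $\mu(Z_1)=0$.
\end{definition}

An admissible list $Z$ remains admissible under the following operations.
\begin{itemize}
\item[(R1)] Append a frame whose cube lies in $E(Z)$. By \eqref{cube}, this applies to $X+Y$ whenever $K(Z)$ contains $\langle X^2\rangle$ and $\langle Y^2\rangle$.
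\item[(R2)] Append the batch $X,-X$, for any frame $X$. Thus any decomposable bivector can be put into $K(Z)$ at the price of two frames.
\end{itemize}

When $E(Z)=\wedge^3V$ and there is a single batch, the next criterion is the principle of regular decompositions of zero; see \cite{BM}. Using only (R2) gives the bound of \cite{BT}.

\begin{proposition}\label{crit}
Let $Z$ be admissible. If $\omega\in E(Z)$ and $E(Z)+\mathfrak{gl}(V)\cdot\omega=\wedge^3V$, then $\omega$ has rank at most $|Z|$.
\end{proposition}

\begin{proof}
Put $E_l=E(Z_1)+\dots+E(Z_l)$. We show by descending induction on $l$ that there are a list $Y$ of $|Z_{l+1}|+\dots+|Z_r|$ frames and $g\in GL(V)$ with
$$\mu(Y)-g\omega\in E_l,\qquad E_l+E(Y)+\mathfrak{gl}(V)\cdot g\omega=\wedge^3V.$$
For $l=r$ take the empty list and $g=1$. For $l=0$ we get $g\omega=\mu(Y)$, which proves the proposition.

Suppose that $(Y_0,g_0)$ works for $l\ge 1$, and let $\pi$ be the projection modulo $E_{l-1}$. Since $\pi\mu(Z_l)=0$, the map
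$$\Phi(t,H,Y,g)=t^{-1}\pi\mu(Z_l+tH)+\pi(\mu(Y)-g\omega)$$
is polynomial. Here $H$ is a list of $|Z_l|$ frames. At $t=0$ the first summand is $\pi\,d\mu_{Z_l}(H)$, which takes every value in $\pi(E_l)$. So $\Phi(0,H_0,Y_0,g_0)=0$ for some $H_0$, and the differential with respect to $(H,Y,g)$ is surjective at this point. By the implicit function theorem, for small $t>0$ there is a zero $(t,H,Y,g)$ of $\Phi$ at which that differential is still surjective. The frames $t^{-1/3}(Z_l+tH)$ and $Y$, together with $g$, work for $l-1$.
\end{proof}

A sparse set of missing monomials can be recovered cheaply.

\begin{lemma}\label{sparse}
Let $e_1,\dots,e_m$ be a basis of $V$ and let $E\subset\wedge^3V$ be a subspace. Suppose that for each $k$ at most $\delta$ of the monomials $e_a\wedge e_b\wedge e_k$ with $a<b<k$ lie outside $E$. Then there are $\delta$ decomposable bivectors $\ell_s$ with $E+\sum_s\ell_s\wedge V=\wedge^3V$.
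\end{lemma}

\begin{proof}
Decomposable bivectors span $\wedge^2V$. So the span of $\delta$ general ones projects onto every coordinate subspace of $\wedge^2V$ of dimension at most $\delta$. Every monomial of $\ell_s\wedge e_k$ has largest index at least $k$. By descending induction on $k$, the space $E+\sum\ell_s\wedge V$ therefore contains all monomials with largest index $k$.
\end{proof}

\section{Blocks of dimension six}

In this section we treat first the products of three different blocks, and then the products in which a block is repeated.

\begin{lemma}\label{box}
Suppose that one of $\dim M,\dim N$ is even and the other is divisible by $3$. Then $M\otimes N$ is the sum of $\frac13\dim M\dim N$ spaces $\langle XY\rangle$, with $X$ a frame in $M$ and $Y$ a frame in $N$. If $\dim M=3$, all the frames $X$ can be taken equal to a given injective frame $F$.
\end{lemma}

\begin{proof}
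For $X=(x,x',0)$ and $Y=(y,0,y')$, the space $\langle XY\rangle$ is spanned by $x'\otimes y$, $x\otimes y'$ and $x'\otimes y'$. These are three cells of a $2\times2$ square. Two such shapes tile a $2\times3$ rectangle, which proves the first claim. General frames then work as well. If $\dim M=3$, they have the form $X=Fg$ with $g\in GL(3)$, and $\langle(Fg)Y\rangle=\langle F(Yg^{-1})\rangle$.
\end{proof}

A {\it link} between $M$ and $N$ is a sum of $\frac19\dim M\dim N$ spaces $\langle XY\rangle\subset M\otimes N$. It is {\it general} if its frames are. Three subspaces $K_{ab}\subset M_a\otimes M_b$ {\it fill} if
$$K_{12}\otimes M_3+K_{13}\otimes M_2+K_{23}\otimes M_1=M_1\otimes M_2\otimes M_3.$$

\begin{lemma}\label{fill}
The subspaces $K_{12},K_{13},K_{23}$ fill in each of the following cases. The $M_a$ have dimension $6$ unless stated otherwise.
\begin{itemize}
\item[(i)] All three are general links. Here $\dim M_3=9$ is also allowed.
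\item[(ii)] $K_{12}=C\otimes N$ for given subspaces of dimensions $3$ and $4$, and the other two are general links.
\item[(iii)] $K_{23}$ is a general link. The link $K_{12}$ has $e\le2$ summands $\langle FY_s\rangle$, where $F$ is a general frame in $M_1$ and the $Y_s$ are given frames whose $3e$ columns are independent. Its other summands are general. The link $K_{13}$ is of the same kind, with its own parameters.
\item[(iv)] $\dim M_1=4$, and each of $M_2,M_3$ is a direct sum of $108$ spaces of dimension $6$. The spaces $K_{12},K_{13}$ are general links, and $K_{23}$ is the sum of general links between each summand of $M_2$ and each summand of $M_3$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $M_1=C\oplus C'$ with $\dim C=\dim C'$. For $a=2,3$ choose $N_a\subset M_a$ with $\dim N_a=\frac23\dim M_a$. In case (ii) use the given $C$ and $N_2=N$, and in case (iv) choose $N_a$ summand by summand. By Lemma \ref{box} we may specialize to $K_{12}=C\otimes N_2$ and $K_{13}=C'\otimes N_3$. By the same lemma, $K_{23}$ can be specialized to a complement of $N_2\otimes M_3$, and also to a complement of $M_2\otimes N_3$. A general $K_{23}$ is therefore a complement of both. The first property gives $C\otimes M_2\otimes M_3$ and the second gives $C'\otimes M_2\otimes M_3$.

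In case (iii) this argument, with the last part of Lemma \ref{box}, proves the claim for general frames $Y_s$. The group $GL(M_2)\times GL(M_3)$ moves these to the given ones.
\end{proof}

Case (i), with all dimensions equal to $6$, is the statement verified by computer in \cite[Proposition 4.1]{AOP}. Splitting one factor is the technique of \cite{AOP1}. A similar statement for general subspaces is used in \cite{DMZ}.

\begin{proof}[Proof of Theorem \ref{explicit}]
A decomposition in a larger space can be projected back, so we may assume that $V=D_1\oplus\dots\oplus D_h$ with $\dim D_i=6$. In each $D_i$ take the coordinate frames $123$, $234$, $345$, $456$, $236$, $125$, $146$. Append the first by (R2). Each of the others shares two columns with an earlier one, so it can be appended by (R1). All $15$ pairs occur. Hence after $8h$ frames $K(Z)$ contains every $\wedge^2D_i$, and $E(Z)$ contains every $\wedge^3(D_i\oplus D_j)$. Now append four general frames in each $D_i\oplus D_j$ by (R1). Lemma \ref{fill}(i) gives $E(Z)=\wedge^3V$, and $|Z|=8h+4\binom h2=2h(h+3)$. Apply Proposition \ref{crit}.
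\end{proof}

That proof puts $15$ bivectors per block into $K(Z)$. We now show that $\frac{17}{3}$ per block are enough, if they are shared among $108$ blocks.

\begin{proposition}\label{pairs}
Let $B=\bigoplus_{i\in I}D_i$ and $B'=\bigoplus_{j\in J}D_j$ be independent subspaces of $V$, where $|I|=|J|=108$ and all summands have dimension $6$. Let $K_B$ be the sum of the images of $204$ maps $\sum_{i\in I}X_i^2$, each formed with general frames $X_i$ in $D_i$. Define $K_{B'}$ likewise. Let $Z$ consist of four general frames in each $D_i\oplus D_j$, for $i\in I$ and $j\in J$. Then
$$E(Z)+K_B\wedge B'+K_{B'}\wedge B+\wedge^3B+\wedge^3B'$$
contains all the spaces $\wedge^2D_i\otimes D_j$ and $D_i\otimes\wedge^2D_j$.
\end{proposition}

\begin{proof}
We work modulo $\wedge^3B+\wedge^3B'$. Let $X$ and $Y$ be frames in $D_i$ and $D_j$, and let $T(X,Y)\subset\wedge^2D_i\otimes D_j$ be the image of the differential of $\psi$ at $(X,Y)$. By \eqref{cube}, for $t\ne0$ the space $E(X+tY)$ contains all derivatives of $\psi(X,Y)+t\psi(Y,X)$ with respect to $(X,Y)$. The derivative in the direction $(X,-2Y)$ shows that it also contains $\psi(Y,X)$. At $t=0$ these vectors span $T(X,Y)+\K\psi(Y,X)$.

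Take the four frames to be $X_1+tY_1$, $X_2+tY_2$, $tX_3+Y_3$, $tX_4+Y_4$, and let $t\to0$. The limit vectors span the sum of
$$T_{ij}=T(X_1,Y_1)+T(X_2,Y_2)+\K\psi(X_3,Y_3)+\K\psi(X_4,Y_4)\subset\wedge^2D_i\otimes D_j$$
and the analogous subspace of $D_i\otimes\wedge^2D_j$. By symmetry and semicontinuity, it is enough to fix $j$ and find one choice of the data with
\begin{equation}\label{oneside}
K_B\otimes D_j+\sum_{i\in I}T_{ij}=\bigoplus_{i\in I}\wedge^2D_i\otimes D_j.
\end{equation}

Identify every $D_i$ with $D=\K^6$. Let $X_1,X_2$ have complementary images $P_1,P_2\subset D$, and let $Y_1,Y_2$ have complementary images $Q_1,Q_2\subset D_j$. Then $T(X_1,Y_1)$ contains $\wedge^2P_1\otimes D_j$ and the $9$-dimensional space $P_2\wedge\langle X_1Y_1\rangle\subset P_1\otimes P_2\otimes Q_1$. The same holds with $1$ and $2$ exchanged. These four spaces are independent, of total dimension $54$. The values of $\psi$ span the $90$-dimensional space $\wedge^2D\otimes D_j$, so the last two summands of $T_{ij}$ can be chosen to add two dimensions. Thus there is a $56$-dimensional space $T$ such that, for any $g_i\in GL(D_j)$, we can arrange $T_{ij}\supset(1\otimes g_i)T$.

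Let $\ell_1,\dots,\ell_{15}$ be a basis of $\wedge^2D$ consisting of decomposable bivectors. Let $N_\nu\subset D_j$ be the space of $\ell_\nu$-coefficients of those elements of $T$ that involve only $\ell_1,\dots,\ell_\nu$. Put $d_\nu=\dim N_\nu$, so that $\sum d_\nu=56$. Let $L_\nu\subset\K^I$ be the kernel of an $18d_\nu\times108$ Vandermonde matrix with distinct nodes. For general $g_i$,
\begin{equation}\label{vand}
L_\nu\otimes D_j+\sum_{i\in I}e_i\otimes g_iN_\nu=\K^I\otimes D_j.
\end{equation}
Indeed, we may take the $g_iN_\nu$ to be coordinate subspaces such that each basis vector of $D_j$ lies in exactly $18d_\nu$ of them, and any $18d_\nu$ columns of the matrix are independent.

By \eqref{vand} and induction on $\nu$, equation \eqref{oneside} holds for $K_B=\bigoplus_\nu L_\nu\otimes\ell_\nu$. This space has dimension $15\cdot108-18\cdot56=3\cdot204$, and each $\dim L_\nu$ is divisible by $3$. Every $2$-form on $\K^3$ is decomposable, so every linear map $\wedge^2\K^3\to\K\ell_\nu$ equals $X^2$ for some frame $X$ in $D$. Hence any three elements of $\K^I\otimes\ell_\nu$ span the image of a map $\sum_iX_i^2$, and $K_B$ has the required form.
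\end{proof}

\section{An admissible list with prescribed gaps}

In this section $m$ is large. Put $q=1+\binom{648}{2}+2(204+15\cdot646)$; all that matters is that $q$ is a constant. Every integer from $24$ on is a sum of fours and nines. So we can write
$$V=A\oplus W,\qquad A=\bigoplus_\alpha A_\alpha,\qquad W=D_1\oplus\dots\oplus D_h,$$
where $\dim A=O(1)$, the spaces $A_1,\dots,A_q$ have dimension $6$, the other $A_\alpha$ have dimension $4$ or $9$, and $108$ divides $h$. The {\it blocks} $D_i$ are copies of $D=\K^6$. A subscript $(i)$ denotes the copy in $D_i$ of an object defined in $D$.

We group the blocks into {\it cells} of $108$ blocks, and the cells into $O(\sqrt m)$ {\it districts} of $O(\sqrt m)$ cells each. Cells and districts are also regarded as subspaces of $W$. A {\it gap} is a pair of distinct blocks $D_i,D_j$ in the same cell, together with subspaces $C\subset D_i$ and $N\subset D_j$ of dimensions $3$ and $4$.

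\begin{proposition}\label{list}
Let $\Gamma$ be a set of gaps on distinct pairs of blocks. There is an admissible list $Z$ with
$$|Z|=\frac{m^2}{18}+\frac{17m}{54}-4|\Gamma|+O(\sqrt m)$$
and the following properties.
\begin{itemize}
\item[(i)] $D_i\wedge D_j\wedge D_l\subset E(Z)$, unless two of these blocks form a gap and the third lies in another cell.
\item[(ii)] If $(D_i,D_j,C,N)\in\Gamma$, then $D_i\wedge D_j\wedge D_l\subset E(Z)+C\wedge N\wedge D_l$ for all $l$.
\item[(iii)] $E(Z)+\wedge^3W=\wedge^3V$.
\end{itemize}
\end{proposition}

\begin{proof}
We build $Z$ step by step, writing $K$ and $E$ for the current $K(Z)$ and $E(Z)$. For each $\alpha\le q$ and each district $\Delta$, let $F_{\alpha\Delta}$ be a general frame in $A_\alpha$. All data called general in this proof are chosen jointly general.

The purpose of $A$ is to make the preparatory frames count. Nearly all of them will be {\it attached} to a pair $(\alpha,i)$, and will be among the four frames that this pair needs in any case. An attached frame comes with a {\it contribution}, which is a space $\langle XY\rangle\subset A_\alpha\otimes D_i$ such that
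\begin{equation}\label{contrib}
\langle XY\rangle\subset K+\wedge^2W+(A_1+\dots+A_{\alpha-1})\wedge\Delta,
\end{equation}
where $\Delta$ is the district containing $D_i$.

\smallskip
{\it Step 1: initial frames.} Put $\wedge^2A$ into $K$ by (R2), using $O(1)$ frames. Let $S_i$ and $S_i'$ be the frames formed by the first three and the last three basis vectors of $D_i\subset\Delta$. By (R2), append
$$\tilde S_i=S_i+F_{1\Delta},\qquad \tilde S_i'=S_i'+F_{1\Delta}$$
and their negatives. Attach $\tilde S_i$ and $\tilde S_i'$ to $(1,i)$, with contributions $\langle F_{1\Delta}S_i\rangle$ and $\langle F_{1\Delta}S_i'\rangle$. The $2h$ negatives are not attached.

\smallskip
{\it Step 2: a procedure for reaching a frame.} Let $I$ index the blocks of a cell or a district, contained in the district $\Delta$. Consider a frame $Y=\sum_{i\in I}(S_ig_i+S_i'g_i')$ with all $g_i,g_i'\in GL(3)$, and an index $2\le\alpha\le q$. Start from $F_{\alpha\Delta}$, add the $2|I|$ frames $\tilde S_ig_i$ and $\tilde S_i'g_i'$ one at a time, and append each new partial sum by (R1). The last one is $Y+F^*$, with $F^*$ a frame in $A$.

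When $\tilde S_ig_i$ is added, the square of the partial sum changes by $F_{\alpha\Delta}(S_ig_i)$ plus a map into $\wedge^2A+\wedge^2W+A_1\wedge\Delta$. So we may attach the new partial sum to $(\alpha,i)$, with contribution $\langle F_{\alpha\Delta}(S_ig_i)\rangle$. We do the same for $\tilde S_i'g_i'$. Thus the procedure attaches two frames to $(\alpha,i)$ for each $i\in I$.

\smallskip
{\it Step 3: the cells.} In each cell $B$, apply Step 2 to $\binom{648}{2}$ general frames $Y$ in $B$, with the indices $\alpha=2,\dots,1+\binom{648}2$. The spaces $\langle Y^2\rangle$ span $\wedge^2B$. So $K$ contains a lift to $\wedge^2(A\oplus B)$ of every element of $\wedge^2B$. We already have $\wedge^2A\wedge V\subset E$. Multiplying the lifts by $A$ gives $A\wedge\wedge^2B\subset E$, and multiplying them by $B$ then gives $\wedge^3B\subset E$. Hence
\begin{equation}\label{cell}
\wedge^3(A\oplus B)\subset E\qquad\text{for every cell }B.
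\end{equation}

\smallskip
{\it Step 4: prescribed bivectors.} Let $I$ and $Y$ be as in Step 2, let $X_i$ be the component of $Y$ in $D_i$, and put $\Theta=\sum_{i\in I}X_i^2$. We can put $\langle\Theta\rangle$ into $K$ using two new indices $\alpha,\alpha'$ and only one unattached frame.

First reach $Y+F^*$ by Step 2, with the index $\alpha$. Put $G=F_{\alpha'\Delta}$. For each $i\in I$ append $X_i+G$, which is allowed by \eqref{cell}, and attach it to $(\alpha',i)$ with contribution $\langle GX_i\rangle$. Finally append $Y+F^*+G$ by (R1), unattached. Modulo maps into $\wedge^2A$,
$$\sum_{i\in I}(X_i+G)^2-(Y+F^*+G)^2+(Y+F^*)^2\equiv\Theta+\sum_{i\in I}GX_i-GY=\Theta.$$
So $\langle\Theta\rangle\subset K$.

In each cell $B$, do this for the $204$ maps of Proposition \ref{pairs}, so that $K_B\subset K$. In each district, do it for the $15\cdot646$ maps given by $X_i=i^{k/2}X_{(i)}$, where $0\le k\le645$ and $X$ runs through $15$ general frames in $D$. The $15$ spaces $\langle X^2\rangle$ span $\wedge^2D$. Summing over the districts, we obtain
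\begin{equation}\label{moments}
\sum_{i=1}^h i^k\kappa_{(i)}\in K\qquad\text{for all }\kappa\in\wedge^2D\text{ and }0\le k\le645.
\end{equation}
We use one set of indices for all the cells and another for all the districts. By the choice of $q$, each pair $(\alpha,i)$ with $\alpha\le q$ has now been used exactly once, and has one or two attached frames.

\smallskip
{\it Step 5: completing the links with $A$.} By \eqref{cell} and (R1), we may append any frame $X+Y$ with $X$ in $A_\alpha$ and $Y$ in a cell. Its contribution $\langle XY\rangle$ satisfies \eqref{contrib}. If $\dim A_\alpha$ is $6$ or $9$, attach general frames in $A_\alpha\oplus D_i$ to $(\alpha,i)$ until that pair has $4$ or $6$ frames, respectively. If $\dim A_\alpha=4$, attach $288$ general frames in $A_\alpha\oplus B$ to $\alpha$ and each cell $B$. The contributions now form a link between each $A_\alpha$ and each block (each cell, if $\dim A_\alpha=4$). In all, $\frac19\dim A\dim W$ frames have been attached.

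\smallskip
{\it Step 6: one large batch.} For $\nu=1,2$ let $X_\nu(s,t)$ and $Y_\nu(s,t)$ be frames in $D$ whose entries are general polynomials of degree at most $215$ in each variable. For each ordered pair $(i,j)$ of distinct indices whose blocks do not form a gap, take the two frames
$$X_\nu(i,j)_{(i)}+Y_\nu(i,j)_{(j)},\qquad\nu=1,2.$$
We claim that these $4\binom h2-4|\Gamma|$ frames can be appended as a single batch.

By \eqref{cell}, the sum of their cubes does not change modulo $E$ if we let $(i,j)$ run over all of $\{1,\dots,h\}^2$. Expand the cubes by \eqref{cube}. The two pure terms lie in $E$, again by \eqref{cell}. For fixed $j$, the element $\psi(X_\nu(s,j),Y_\nu(s,j))$ of $\wedge^2D\otimes D$ is a polynomial in $s$ of degree at most $645$. By \eqref{moments},
$$\sum_i\psi\big(X_\nu(i,j)_{(i)},Y_\nu(i,j)_{(j)}\big)\in K\wedge D_j.$$
For the other mixed term, fix $i$ and sum over $j$. This proves the claim.

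\smallskip
{\it Step 7: the span.} By interpolation, the frames of Step 6 that lie in any given $216$ blocks can be prescribed arbitrarily. Each application below of Proposition \ref{pairs} or Lemma \ref{fill} involves at most two cells or three blocks. It therefore imposes a non-empty open condition on our data.

By \eqref{cell} and Proposition \ref{pairs}, $E$ contains $\wedge^2D_i\wedge V$ for every $i$. So a frame $X+Y$ of Step 6, lying in $D_i\oplus D_j$, gives $\langle XY\rangle\wedge V\subset E$. Now (i) and (ii) follow from \eqref{cell} and from parts (i) and (ii) of Lemma \ref{fill}.

Next, $A_\alpha\wedge D_i\wedge D_j\subset E+\wedge^3W$ whenever $D_i$ and $D_j$ lie in different districts. This follows by induction on $\alpha$ from parts (i), (iii) and (iv) of Lemma \ref{fill}. Indeed, after \eqref{contrib} is multiplied by a block of another district, its last term is covered by the induction hypothesis, and the frames $F_{\alpha\Delta}$ of different districts are independent parameters.

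So every monomial outside $E+\wedge^3W$ lies in some $A\wedge\wedge^2\Delta$. Order the basis so that the vectors of $A$ come first. Then Lemma \ref{sparse} applies to $E+\wedge^3W$ with $\delta=O(\sqrt m)$, and we obtain (iii) after appending $O(\sqrt m)$ frames by (R2).

\smallskip
{\it Step 8: the count.} Step 4 used $\frac{204}{108}h+O(\sqrt m)=\frac{17}9h+O(\sqrt m)$ unattached frames. Since $m=6h+\dim A$,
\begin{align*}
|Z|&=2h+\tfrac23h\dim A+\tfrac{17}9h+2h(h-1)-4|\Gamma|+O(\sqrt m)\\
&=\frac{m^2}{18}+\frac{17m}{54}-4|\Gamma|+O(\sqrt m).\qedhere
\end{align*}
\end{proof}

\begin{remark}
With $\Gamma=\emptyset$ we have $E(Z)=\wedge^3V$, so every tensor has rank at most $\frac{m^2}{18}+\frac{17m}{54}+O(\sqrt m)$. In terms of $m$, the lower bound \eqref{lower} is $\frac{m^2}{18}-\frac m{54}+O(1)$. The difference $\frac m3$ is due to the $2h$ negatives in Step 1. So far we have not used the term $\mathfrak{gl}(V)\cdot\omega$ in Proposition \ref{crit}. In the next section it helps to fill the gaps.
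\end{remark}

\section{The action of $GL(V)$ and the inductive step, from $n-1$ to $n$}

\begin{proposition}\label{model}
For large $m$ there are an integer $u=O(\sqrt m)$, linearly independent vectors $v_a$ $(1\le a\le u)$ and $w_{ab}$ $(1\le a<b\le u)$ in $V$, and an admissible list $Z$ with
$$|Z|\le\frac{m^2}{18}-\frac m{54}+O(\sqrt m),$$
such that the span $U$ of the $v_a$ and the tensor $\Omega=\sum_{a<b}v_a\wedge v_b\wedge w_{ab}$ satisfy
$$\wedge^3U\subset E(Z),\qquad\Omega\in E(Z),\qquad E(Z)+\wedge^2U\wedge V=\wedge^3V.$$
\end{proposition}

\begin{proof}
We keep the notation of Section 4. Let $p$ be the largest multiple of $4$ with $162p^2+9p\le\dim W$, and put $u=18p$. Then $u+\binom u2=162p^2+9p\le m$.

The edges of the complete graph on $\{1,\dots,p\}$ split into perfect matchings, each with an even number of edges. So the edges can be grouped into couples of disjoint edges. Assign a different cell to each couple, and give $54$ of its blocks to each of the two edges. Thus each pair $a<b$ has a {\it half-cell} $B_{ab}$ of dimension $324$. Let $W_0$ be the sum of the half-cells, and $W_1$ the sum of the remaining cells. Then
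$$\dim W_0=324\binom p2=m-O(\sqrt m),\qquad\dim W_1\ge171p.$$

\smallskip
{\it The gaps.} We define vectors $v_{a,k}\in W$, for $1\le a\le p$ and $1\le k\le36$, by their components. Split $\{1,\dots,36\}$ into $12$ triples, and also into $9$ quadruples. In $B_{ab}$ choose $21$ different blocks: a {\it row block} for each triple and a {\it column block} for each quadruple.
\begin{itemize}
\item The component of $v_{a,k}$ in $B_{ab}$ lies in the row block of the triple containing $k$. The component of $v_{b,k}$ in $B_{ab}$ lies in the column block of the quadruple containing $k$.
\item The three or four vectors so placed in one block are independent.
\item If $c\notin\{a,b\}$, then $v_{c,k}$ has no component in $B_{ab}$.
\item The components in $W_1$ of all the $36p$ vectors are independent.
\end{itemize}
Each row block of $B_{ab}$ forms a gap with each column block of $B_{ab}$. The subspaces $C$ and $N$ of this gap are spanned by the vectors placed in the two blocks. This gives $|\Gamma|=108\binom p2$. Let $Z$ be the list of Proposition \ref{list} for these gaps.

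Suppose that $a<b$, and that the block $D_l$ lies in no half-cell $B_{cd}$ with $\{c,d\}\cap\{a,b\}\ne\emptyset$. Then for $w\in D_l$ we have
\begin{equation}\label{local}
v_{a,k}\wedge v_{b,k'}\wedge w\equiv\bar v_{a,k}\wedge\bar v_{b,k'}\wedge w\pmod{E(Z)},
\end{equation}
where the bar denotes the component in $B_{ab}$. To see this, expand the left side by blocks. A gap lies in a single half-cell. Neither vector has a component in a half-cell containing $D_l$, and $B_{ab}$ is the only half-cell in which both have a component. So only the term on the right can involve a gap, and the other terms lie in $E(Z)$ by Proposition \ref{list}(i).

\smallskip
{\it More frames.} Let $H_a$ be the span of the $v_{a,k}$, and let $U_a\subset H_a$ be the span of those with $k\le18$. Put $H=\bigoplus H_a$ and $U=\bigoplus U_a$. The vectors $v_1,\dots,v_u$ of the statement are the $v_{a,k}$ with $k\le18$.

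By (R2), put every $\wedge^2H_a$ into $K(Z)$, using $O(p)$ frames. Then append $324$ general frames in each $H_a\oplus H_b$ by (R1). Split the $H_a$ into spaces of dimension $6$. Since $324\ge36\cdot4$, Lemma \ref{fill}(i) gives $\wedge^3H\subset E(Z)$, and in particular $\wedge^3U\subset E(Z)$. The space $U_a\otimes U_b$ has a complement in $H_a\otimes H_b$ made of an $18\times36$ and an $18\times18$ rectangle, of total dimension $3\cdot324$. So Lemma \ref{box} gives
\begin{equation}\label{clique}
\wedge^2H\subset K(Z)+\wedge^2U.
\end{equation}
We have $-4|\Gamma|+324\binom p2=-\frac13\dim W_0$. Hence at this point $|Z|=\frac{m^2}{18}-\frac m{54}+O(\sqrt m)$.

\smallskip
{\it The tensor $\Omega$.} Let $B_{cd}$ be the other half of the cell containing $B_{ab}$. To the $324$ pairs $(v_{a,k},v_{b,k'})$ with $k,k'\le18$, assign as vectors $w$ the $324$ basis vectors of $B_{cd}$. The edges $\{a,b\}$ and $\{c,d\}$ are disjoint, so \eqref{local} applies. Its right side involves only one cell, and therefore lies in $E(Z)$.

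The vectors $w$ chosen so far form a basis of $W_0$. Together with $v_1,\dots,v_u$ they are independent, because of the components in $W_1$. For the pairs inside a single $U_a$, choose any further vectors $w$ that keep the family independent. The corresponding terms of $\Omega$ lie in $\wedge^2H_a\wedge V\subset E(Z)$. Thus $\Omega\in E(Z)$.

\smallskip
{\it Filling the gaps.} Put $E'=E(Z)+\wedge^2U\wedge V$. Consider a gap $(D_i,D_j,C,N)$ in $B_{ab}$ and a block $D_l$ as in \eqref{local}. By \eqref{clique} and \eqref{local} we have $C\wedge N\wedge D_l\subset E'$. By Proposition \ref{list}(ii), $D_i\wedge D_j\wedge D_l\subset E'$.

So a product of three blocks that is not contained in $E'$ consists of a gap in some $B_{ab}$ and a block in some $B_{cd}$, where $\{c,d\}$ meets $\{a,b\}$. Each block occurs in $O(p)$ such products. Apply Lemma \ref{sparse} to $E'\cap\wedge^3W$. After appending $O(p)$ frames by (R2), we have $\wedge^3W\subset E'$. By Proposition \ref{list}(iii), $E'=\wedge^3V$.
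\end{proof}

We now show that $\Omega$ can be found in any tensor whose contractions all have large rank. For $\xi\in V^*$, write $\omega_\xi=\omega(\xi,\cdot,\cdot)\in\wedge^2V$.

\begin{lemma}\label{normal}
Suppose that $\omega_\xi$ has matrix rank greater than $m/5$ for every $\xi\ne0$. Let $1\le u\le m/10$ and $u+\binom u2\le m$. Then there are a splitting $V=U\oplus U'$, a basis $v_1,\dots,v_u$ of $U$, and a tensor $\omega'$ with the following properties. The difference $\omega-\omega'$ has rank at most $10u$, and the component of $\omega'$ in $\wedge^2U\otimes U'$ is $\sum_{a<b}v_a\wedge v_b\wedge w_{ab}$ with linearly independent $w_{ab}$.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_u\in V^*$ be general, and let $S_a$ be the span of the first $a$ of them. For a fixed subspace of codimension $k>m/5$, the $u$-dimensional subspaces that meet it in dimension at least $10$ have codimension at least $10(10+k-u)>m$ in the Grassmannian. Let the fixed subspace be $\ker\omega_\zeta$, where $[\zeta]$ runs over the points of complex projective $(m-1)$-space at which $\omega_\zeta$ has matrix rank greater than $m/5$. Counting dimensions gives
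\begin{equation}\label{nine}
\dim(S_u\cap\ker\omega_\zeta)\le9\qquad\text{for all }0\ne\zeta\in V^*.
\end{equation}

Let $L_a\subset V$ be the span of the vectors $\omega(\xi_b,\xi_c,\cdot)$ with $b<c\le a$. For $a<u$ and $\xi\in V^*$, consider the map
$$\phi_\xi\colon S_a\to V/L_a,\qquad\eta\mapsto\omega(\eta,\xi,\cdot).$$
The map $\phi=\phi_{\xi_{a+1}}$ has the largest rank in this linear family, and its image is $L_{a+1}/L_a$. As in Flanders' argument \cite{F}, every $\phi_\xi$ sends $\ker\phi$ into the image of $\phi$; otherwise $\phi+t\phi_\xi$ would have larger rank for small $t\ne0$. Since $\dim L_{a+1}<m$, some $\zeta\ne0$ vanishes on $L_{a+1}$. Then $\omega(\eta,\xi,\zeta)=0$ for all $\eta\in\ker\phi$ and all $\xi$. By \eqref{nine}, $\dim\ker\phi\le9$. Hence $\dim L_{a+1}\ge\dim L_a+a-9$, and $\dim L_u\ge\binom u2-9u$.

Let $U'$ be the annihilator of $S_u$, and choose vectors $v_a$ dual to the $\xi_a$. The coefficients of the $v_a\wedge v_b$ in the $\wedge^2U\otimes U'$ component of $\omega$ span the projection of $L_u$ to $U'$, which has dimension at least $\binom u2-10u$. Since $\dim U'\ge\binom u2$, we can make these coefficients independent by changing at most $10u$ of them. Each change adds one decomposable tensor.
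\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $f(m)=\frac{m^2}{18}-\frac m{54}$. By \eqref{lower}, it is enough to find $c$ such that every $\omega\in\wedge^3V$ has rank at most $f(m)+c\sqrt m$.

Suppose first that $m$ is large and that $\omega_\xi$ has matrix rank greater than $m/5$ for every $\xi\ne0$. Take $u$, $U$, $\Omega$ and $Z$ from Proposition \ref{model}, and $\omega'$ from Lemma \ref{normal}. After acting on $\omega$ and $\omega'$ by an element of $GL(V)$, we may assume that the two families of independent vectors $v_a,w_{ab}$ coincide. Then
$$\omega'=\omega_3+\Omega+\omega_1+\omega_0,\qquad\omega_i\in\wedge^iU\otimes\wedge^{3-i}U'.$$
Scaling $U'$ by $t\ne0$ and dividing by $t$, we see that
$$\omega(t)=t^{-1}\omega_3+\Omega+t\omega_1+t^2\omega_0$$
has the same rank as $\omega'$.

Let $\pi$ be the projection modulo $E(Z)$, and let $G\subset GL(V)$ be the subgroup that fixes $U$ pointwise. Since $\wedge^3U\subset E(Z)$, for $g\in G$ we have
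$$\pi(g\,\omega(t))=\pi\big(g(\Omega+t\omega_1+t^2\omega_0)\big).$$
The right side is polynomial in $(t,g)$ and vanishes at $(0,1)$. Because the vectors $v_a,w_{ab}$ are independent, its differential with respect to $g$ at that point has image $\pi(\wedge^2U\wedge V)=\wedge^3V/E(Z)$. By the implicit function theorem, there are $t\ne0$ and $g\in G$ such that $g\,\omega(t)$ satisfies both hypotheses of Proposition \ref{crit}. So $\omega'$ has rank at most $|Z|$, and $\omega$ has rank at most $|Z|+10u\le f(m)+O(\sqrt m)$.

Fix $m_0\ge7$ such that this argument applies for $m\ge m_0$. Choose $c$ so that the bound $f(m)+c\sqrt m$ holds in the case just treated, and for all tensors when $m<m_0$. We conclude by induction on $m$. In the remaining case, $m\ge m_0$ and $\omega_\xi$ has matrix rank at most $m/5$ for some $\xi\ne0$. Then $\omega_\xi$ is a sum of at most $m/10$ decomposable bivectors. If $\xi(e)=1$, then $\omega-e\wedge\omega_\xi\in\wedge^3\ker\xi$. Therefore $\omega$ has rank at most
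$$f(m-1)+c\sqrt{m-1}+\frac m{10}\le f(m)+c\sqrt m,$$
because $f(m)-f(m-1)=\frac m9-\frac2{27}\ge\frac m{10}$ for $m\ge7$.
\end{proof}

\end{document}
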